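\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\rH}{\widetilde H}
\newcommand{\interior}{\operatorname{int}}

\title{Torsion capacities and rigidity of convex toric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Gutt--Hutchings capacities of every convex toric domain over
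every commutative ring. The formula proves Deutsch's conjecture that
$\Z/p^{p+2}$ gives new embedding obstructions for each prime $p$. It also
shows that coefficients in $\Z/p^e$ improve the rational bound by a factor of
at most $p/(p-1)$, and that this constant is optimal. We then prove a
divisibility obstruction which is strictly stronger than all these capacities
together. It implies that a symmetric convex toric domain in $\C^2$ embeds
into a convex toric domain, after any number of stabilizations, only if it is
contained in it. We show that the same statement in $\C^n$ is false for
$n\ge3$. The formula and the obstruction both come from one cocycle on a union
of representation spheres.
\end{abstract}

\tableofcontents

\section{Introduction}

The Gutt--Hutchings capacities $c_k^\Q$ measure the action needed to represent
certain classes in positive $S^1$-equivariant symplectic homology \cite{GH}.
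They can be defined over any commutative unital ring $R$, and the resulting
numbers $c_k^R$ still obstruct symplectic embeddings. This paper determines
what is gained in this way for convex toric domains, and then extracts a
stronger obstruction from the same arithmetic.

\c{C}ineli, Ginzburg and G\"urel \cite{CGG} proved that the sequence is
bounded over fields of positive characteristic, and asked for its values on
toric domains. Deutsch \cite{D} found them for convex toric domains over prime
fields, and for ellipsoids over $\Z/p^e$. The main theorem of \cite{D}
exhibits one convex toric domain whose embedding into $E(1,3)$ is excluded by
$c_{15}^{\Z/243}$, but by no rational or ECH capacity. For general convex
toric domains \cite{D} gives an upper bound, and examples for the other primes
are conjectured there.

Let $\mu(z)=\pi(|z_1|^2,\dots,|z_n|^2)$ and $X_\Omega=\mu^{-1}(\Omega)$. We
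call $X_\Omega$ a \emph{convex toric domain} if the set $\widehat\Omega$
obtained by reflecting $\Omega$ in the coordinate hyperplanes is a convex
body. Ellipsoids are $E(a_1,\dots,a_n)=\{\sum\mu_i/a_i\le1\}$. For
$v\in\R^n_{\ge0}$ put $|v|=\sum v_i$ and
$h_\Omega(v)=\max_{\xi\in\Omega}\langle v,\xi\rangle$. This function is convex
and nondecreasing in each variable. Let $\N=\{0,1,\dots\}$, write
$v!=\prod v_i!$ for $v\in\N^n$, and let $\nu_p$ be the $p$-adic valuation. By
\cite[Theorem~1.6]{GH},
\[
 c_k^\Q(X_\Omega)=\min\{h_\Omega(v)\mid v\in\N^n,\ |v|\ge k\}.
\]
For $L>0$ define
\[
 P_L(\Omega)=\{v\in\N^n\mid h_\Omega(v)<L\},\qquad
 M_L(\Omega)=\operatorname{lcm}\{v!\mid v\in P_L(\Omega)\},
\]
and let $T_R(\Omega)\in[0,\infty]$ be the infimum of the $L$ for which
$M_L(\Omega)=0$ in $R$.

\begin{theorem}\label{thm:formula}
For every convex toric domain $X_\Omega$, every commutative unital ring $R$
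and every $k\ge1$,
\[
 c_k^R(X_\Omega)=\min\{c_k^\Q(X_\Omega),\,T_R(\Omega)\}.
\]
In particular,
\begin{equation}\label{eq:formula}
 c_k^{\Z/p^e}(X_\Omega)=\min\{h_\Omega(v)\mid v\in\N^n,\ |v|\ge k
 \text{ or } p^e\mid v!\}.
\end{equation}
\end{theorem}

Thus the upper bound of \cite[Proposition~3.1]{D} is always attained. For an
odd prime $p$, let $N_p=(p-1)(p+3)/2$ and let $X_p$ have moment region
\[
 \Omega_p=\{(x,y)\in\R^2_{\ge0}\mid x\le1,\ N_px+(p+2)y\le N_p+1\}.
\]
The domain in the main theorem of \cite{D} is $X_3$. The next statement
contains the conjecture in \cite[Section~6]{D}.

\begin{corollary}\label{cor:primes}
For every prime $p$, the least $e$ such that $\Z/p^e$ gives an obstruction
between convex toric domains not implied by the rational capacities is $p+2$.
For odd $p$ we have $c_j^\Q(X_p)\le c_j^\Q(E(1,p))$ for all $j$, while for
$k=p^2+2p$,
\[
 c_k^{\Z/p^{p+2}}(X_p)=p^2+\frac p{p+2}>p^2=c_k^{\Z/p^{p+2}}(E(1,p)).
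\]
\end{corollary}

For $p=3$ the ratio of these values is $16/15$. We can determine how large
such a ratio can be.

\begin{theorem}\label{thm:gain}
Let $X,Y\subset\C^n$ be convex toric domains with $c_j^\Q(X)\le c_j^\Q(Y)$ for
all $j$. Then, for all $k,e\ge1$,
\[
 c_k^{\Z/p^e}(X)\le\frac p{p-1}\,c_k^{\Z/p^e}(Y).
\]
For each prime $p$, no smaller constant works for all $n$, $k$ and $e$.
\end{theorem}

Formula \eqref{eq:formula} tests $|v|$ and $\nu_p(v!)$ separately, so
different lattice points may satisfy the two inequalities imposed by an
embedding. Our second main result is that one point has to satisfy both. We
say that $X$ \emph{embeds stably} into $Y$ if, for some $N\ge0$, there is a
symplectic embedding of $\interior(X)\times\C^N$ into
$\interior(Y)\times\C^N$.

\begin{theorem}\label{thm:divisibility}
Let $X_\Omega,X_{\Omega'}\subset\C^n$ be convex toric domains, and suppose
that $X_\Omega$ embeds stably into $X_{\Omega'}$. For every $w\in\N^n$ and
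every prime $p$ there is $v\in\N^n$ with
\[
 h_\Omega(v)\le h_{\Omega'}(w),\qquad |v|\ge|w|,\qquad
 \nu_p(v!)\ge\nu_p(w!).
\]
\end{theorem}

Letting $p$ tend to infinity solves whole classes of embedding problems. Call
$X_\Omega$ \emph{symmetric} if $\Omega$ is invariant under permutations of the
coordinates.

\begin{theorem}[Rigidity]\label{thm:rigidity}
Let $X,Y\subset\C^n$ be convex toric domains, and suppose that $X$ embeds
stably into $Y$.
\begin{enumerate}
\item[(a)] If $n=2$ and $X$ is symmetric, then $X\subset Y$.
\item[(b)] If $X$ is symmetric and $Y=E(a_1,\dots,a_n)$, where the $a_i$ take
at most two values, then $X\subset Y$.
\item[(c)] If $Y=E(1,a)$ with $a$ a positive integer and
$c_1^\Q(X)>a/(a+1)$, then $X\subset E(1,a)$ or $X\subset E(a,1)$.
\end{enumerate}
\end{theorem}

In each case the conclusion provides an embedding for every $N$, so the
criterion is necessary and sufficient. The stabilized threshold $16/15$ of
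\cite[Corollary~1.4]{D}, and the thresholds predicted there for other primes,
are the case $a=p$ of the first assertion below.

\begin{corollary}\label{cor:examples}
\begin{enumerate}
\item[(i)] For $p$ an odd prime and any real $a\ge N_p/(p+2)$, the domain
$X_p$ embeds stably into $E(\kappa,a\kappa)$ if and only if
$\kappa\ge1+\frac1{a(p+2)}$.
\item[(ii)] Let $X=\{\mu_1\le1,\ \mu_2\le1,\ \mu_1+\mu_2\le4/3\}$. Then
$c_k^R(X)\le c_k^R(E(1,8))$ for all $k$ and all $R$, but $X$ does not embed
stably into $E(1,8)$.
\end{enumerate}
\end{corollary}

Symmetry cannot be dropped from (a), since every domain embeds into its image
under the exchange of coordinates. One might hope for (a) in all dimensions,
or for (c) with all real $a$. Both extensions are false.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(i)] For every $n\ge3$ there is a symmetric convex toric domain in
$\C^n$ which embeds into an ellipsoid not containing it. The parameters of the
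ellipsoid take exactly three values.
\item[(ii)] For every real $a\ge1$ and every $c<a/(\lfloor a\rfloor+1)$ there
is an ellipsoid with $c_1^\Q>c$ which embeds into $E(1,a)$ and lies in neither
$E(1,a)$ nor $E(a,1)$.
\end{enumerate}
\end{proposition}

Theorem~\ref{thm:rigidity}(a) was known when $X$ is a ball, by non-squeezing,
and when $X$ is a cube \cite[Theorem~1.18]{GH}. Kerman and Liang
\cite[Theorem~1.13]{KL} treated symmetric domains in balls. In general (a)
appears to be new even for $N=0$. For $N=0$, part (c) can be read off from the
ECH criterion of Hutchings \cite{H}. That criterion and its recent extensions
\cite{MST} are confined to dimension four. The embeddings in
Proposition~\ref{prop:sharp}(ii) also follow from McDuff's theorem on
ellipsoids \cite{M}.

The proofs compare action sublevels with unions of spheres indexed by
$P_L(\Omega)$. In \cite{D} the union consists of two spheres and is handled by
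Mayer--Vietoris. With more spheres, that approach meets higher differentials
and extension problems. We avoid them by constructing a rational cocycle whose
denominators on the sphere indexed by $v$ divide $v!$. Its denominators give
Theorem~\ref{thm:formula}, and its denominators in each degree give
Theorem~\ref{thm:divisibility}.

Related chain models are known. Siegel \cite{S} has one for convex toric
domains. Li and Zhang \cite{LZ} have one, over any ring, for the equivariant
Chiu--Tamarkin complex of every toric domain. The comparison of that complex
with equivariant symplectic homology is conjectural, and we do not use it.
Cyclic groups of large prime order also appear in \cite{Chiu,Z}. Our only
input from Floer theory is the Clarke--Floer comparison of \cite{AK,Mat,D},
and Theorems~\ref{thm:divisibility} and~\ref{thm:rigidity} do not depend on
it. We leave open the question of \cite{CGG} for concave toric domains.

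\paragraph{Organization of the paper.}
Section~\ref{sec:spheres} constructs the cocycle.
Section~\ref{sec:capacities} applies it to Clarke sublevels and proves the
results on capacities. Section~\ref{sec:maps} turns an embedding into an
equivariant map and proves Theorem~\ref{thm:divisibility}.
Section~\ref{sec:rigidity} deduces the rigidity theorem and constructs the
counterexamples.

\section{Unions of representation spheres}\label{sec:spheres}

This section is purely topological. For $m\in\Z$, let $\C_m$ be the line on
which $t\in S^1=\R/\Z$ acts by $e^{-2\pi imt}$. Choose the generator
$u\in H^2(BS^1;\Z)$ so that $\C_m$ has Euler class $mu$. Put
\[
 V_j=\C_1\oplus\dots\oplus\C_j,\qquad
 V_v=V_{v_1}\oplus\dots\oplus V_{v_n}\quad(v\in\N^n).
\]
The Euler class of $V_v$ is $v!\,u^{|v|}$. We write $S(V)$ for the unit sphere
of a representation, $S^V$ for its one-point compactification, based at
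$\infty$, and $\tau_V$ for its Thom class.

Fix a finite nonempty set $P\subset\N^n$, and $J$ at least as large as all
entries of its elements. Using the coordinate inclusions
$V_v\subset V_{(J,\dots,J)}$, define
\[
 K_P=\bigcup_{v\in P}S(V_v),\qquad \cT_P=\bigcup_{v\in P}S^{V_v},\qquad
 A_m=\sum_{v\in P,\ |v|\ge m}\frac1{v!}\,\Z\ \subset\Q .
\]
Then $A_0=M^{-1}\Z$, where $M=\operatorname{lcm}\{v!\mid v\in P\}$. Let
$\iota\colon S^0\to\cT_P$ be the inclusion of $\{0,\infty\}$.

\subsection{A cocycle with controlled denominators}

Let $C_*(Y)$ be the normalized singular chains of an $S^1$-space $Y$. Let
$\Delta\colon C_j(Y)\to C_{j+1}(Y)$ be the shuffle product with the singular
simplex $t\mapsto t$ of $S^1$, followed by the action. We use two standard
facts.

First, $\Delta^2=0=\partial\Delta+\Delta\partial$, and Borel cohomology with
coefficients in an abelian group $A$ is the cohomology of
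$\operatorname{Hom}(C_*(Y),A)[u]$ with differential $\partial^*+u\Delta^*$.
This identification is natural and, with the sign of $\Delta$ suitably chosen,
$u$-linear \cite{Jones,Franz}. Explicitly, a cocycle of degree $2d$ is a
homomorphism $c\colon C_*(Y)\to A$ which vanishes in odd degrees and above
degree $2d$, and satisfies $c\circ(\partial+\Delta)=0$. Multiplication by $u$
leaves $c$ unchanged and regards it as a cocycle of degree $2d+2$. Reduced
cohomology uses chains relative to the base point.

Second, for a diagonal action the Alexander--Whitney map $\mathrm{AW}$
intertwines $\Delta$ with $\Delta\otimes1+1\otimes\Delta$. This holds because
the shuffle product is a map of coalgebras \cite{EM} and the simplex
$t\mapsto t$ is primitive.

\begin{lemma}\label{lem:cocycle}
For $d\ge\max_{v\in P}|v|$ there is a class
$\phi\in\rH^{2d}_{S^1}(\cT_P;A_0)$ with $\iota^*\phi=u^d$ and the following
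property. For $0\le m\le d$, the image of $\phi$ in
$\rH^{2d}_{S^1}(\cT_P;\Q/A_m)$ lies in
$u^{d-m+1}\rH^{2m-2}_{S^1}(\cT_P;\Q/A_m)$.
\end{lemma}

\begin{proof}
We begin with one coordinate. We construct reduced cocycles $c_j$ of degree
$2j$ on $S^{V_j}$, with values in $\frac1{j!}\Z$, such that $c_j$ represents
$\tau_{V_j}/j!$ and restricts to $c_{j-1}$ as a function on chains. Let $c_0$
take the value $1$ on the vertex $0$. The class $\tau_{V_j}$ restricts to
$ju\,\tau_{V_{j-1}}$. Hence any representative of $\tau_{V_j}/j!$ with values
in $\frac1{j!}\Z$ restricts to $uc_{j-1}$ plus the coboundary of a cochain
with such values. Extend that cochain by zero to $S^{V_j}$ and subtract its
coboundary. This gives $c_j$. Put $c=c_J$.

Let $B$ be the subcomplex of $C_*((S^{V_J})^n)$ spanned by the simplices lying
in $\prod_iS^{V_{v_i}}$ for some $v\in P$, modulo those with some coordinate
constantly $\infty$. The operator $\Delta$ acts on $B$. All the subspaces
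involved are subcomplexes of one CW structure. By Mayer--Vietoris and
excision, the collapse to the smash product therefore induces a
quasi-isomorphism $B\to\widetilde C_*(\cT_P)$. It commutes with $\Delta$, and
both complexes are free and nonnegatively graded. Filtering by powers of $u$
shows that $B$ computes $\rH^*_{S^1}(\cT_P;A)$ for every $A$.

Set $\phi=c^{\otimes n}\circ\mathrm{AW}$. It is defined on $B$ because $c$ is
reduced, and $\phi\circ(\partial+\Delta)=0$ by the second fact above. Consider
a simplex of dimension $2j$ in $\prod_iS^{V_{v_i}}$. On the $i$th factor, $c$
takes values in $\frac1{v_i!}\Z$ and vanishes above degree $2v_i$. So the
value of $\phi$ on this simplex lies in $\frac1{v!}\Z$, and is zero unless
$j\le|v|$. Hence
\[
 \phi(B_{2j})\subset A_j\qquad(j\ge0).
\]
In particular $\phi$ is a cocycle of degree $2d$ with values in $A_0$. It
takes the value $1$ on the origin, so $\iota^*\phi=u^d$. Modulo $A_m$ it
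vanishes in all degrees $\ge2m$, so its reduction is $u^{d-m+1}$ times a
cocycle of degree $2m-2$.
\end{proof}

\subsection{The Borel image and a Borsuk--Ulam theorem}

Let $\beta_j\in H_{2j}(BS^1;R)$ be dual to $u^j$.

\begin{proposition}\label{prop:image}
The image of $H^{S^1}_{2k-2}(K_P;R)\to H_{2k-2}(BS^1;R)$ is $R\beta_{k-1}$ if
some $v\in P$ has $|v|\ge k$. Otherwise it is
$\{r\beta_{k-1}\mid Mr=0\}$.
\end{proposition}

\begin{proof}
By the Gysin sequence, the image for $S(V_v)$ is the kernel of the cap product
with $v!\,u^{|v|}$. This proves the first assertion. Suppose now that all
$|v|\le k-1$. The integers $M/v!$ have no common factor, so
$1=\sum_va_vM/v!$ with $a_v\in\Z$. If $Mr=0$, then $(a_vM/v!)\,r$ is
annihilated by $v!$. Thus $r\beta_{k-1}$ is a sum of classes coming from the
spheres $S(V_v)$.

Conversely, the composite $(K_P)_+\to S^0\to\cT_P$ is equivariantly
null-homotopic along rays. Lemma~\ref{lem:cocycle} with $d=k-1$ gives an
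integral class $M\phi$ with $\iota^*(M\phi)=Mu^{k-1}$. So $Mu^{k-1}$ vanishes
in $H^*_{S^1}(K_P;\Z)$. Pairing it with a preimage of $r\beta_{k-1}$ gives
$Mr=0$.
\end{proof}

For a single sphere, the next statement is the classical divisibility of Euler
classes; compare \cite{FHR}.

\begin{proposition}\label{prop:BU}
Let $U$ be a finite-dimensional unitary representation and let $w\in\N^n$.
Suppose that $f\colon S^U\wedge S^{V_w}\to S^U\wedge\cT_P$ is a based
equivariant map of degree one on the fixed spheres. Then for every prime $p$
there is $v\in P$ with $|v|\ge|w|$ and $\nu_p(v!)\ge\nu_p(w!)$.
\end{proposition}

\begin{proof}
Through the Thom isomorphism for $U$, the map $f$ induces $u$-linear maps
$f^*\colon\rH^*_{S^1}(\cT_P;A)\to\rH^*_{S^1}(S^{V_w};A)$, natural in $A$. Put
$m=|w|$ and take $\phi$ from Lemma~\ref{lem:cocycle}, with $d\ge m$. Then
$f^*\phi=\alpha u^{d-m}\tau_{V_w}$ for some $\alpha\in A_0$.

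Let $U'$ be the complement of the fixed subspace in $U$. Restricting to the
fixed spheres, on which $f$ has degree one, gives
$e(U')\,u^d=e(U')\,\alpha\,w!\,u^d$ in $\Q[u]$. Since $e(U')\ne0$, we get
$\alpha=1/w!$.

On the other hand, $\rH^{2m-2}_{S^1}(S^{V_w};\Q/A_m)=0$ by the Thom
isomorphism. The last assertion of Lemma~\ref{lem:cocycle} then shows that
$f^*\phi$ vanishes modulo $A_m$. Hence $1/w!\in A_m$, and the claim follows by
taking $p$-adic valuations.
\end{proof}

\section{Cyclic capacities of convex toric domains}\label{sec:capacities}

We now compare the Clarke sublevels with the spaces $K_P$. Equivariant maps in
both directions suffice, since they force the Borel images to agree.

\subsection{Clarke sublevels}

Let $\T=\R/\Z$. A loop $x\colon\T\to\C^n$ with Fourier coefficients $x_{i,m}$
has symplectic action $\cA(x)=\pi\sum_{i,m}m|x_{i,m}|^2$. Time shift acts on
the mode $(i,m)$ as on $\C_m$. We identify $V_v$ with the span of the modes
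with $1\le m\le v_i$.

Let $\Lambda$ be the space of $H^1$ loops of mean zero and action one. For a
convex toric domain, Clarke's dual functional on $\Lambda$ is
\[
 \Psi(x)=\int_\T F(|\dot x_1|,\dots,|\dot x_n|)\,dt,\qquad
 F(\ell)=\frac1{4\pi}\Bigl(\max_{\xi\in\Omega}\sum_i\ell_i\sqrt{\xi_i}\Bigr)^2 .
\]
The function $F$ is convex on $\R^n_{\ge0}$. Put $\Lambda^{<L}=\{\Psi<L\}$. We
use two results from \cite{D}. The first is \cite[Corollary~5.2]{D}, which
extends \cite{AK,Mat} to all coefficient rings:
\begin{equation}\label{eq:clarke}
 c_k^R(X_\Omega)=\inf\bigl\{L\mid\beta_{k-1}\text{ lies in the image of }
 H^{S^1}_{2k-2}(\Lambda^{<L};R)\bigr\}.
\end{equation}
The second is Anosov's reparametrization \cite{An}, in the form established in
the proof of \cite[Lemma~6.2]{D}. There is a continuous equivariant self-map
$\rho$ of the space of mean-zero $H^1$ loops in $\C$ which preserves $\cA$,
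and such that $\rho x$ has constant speed equal to the length of $x$.

\begin{lemma}\label{lem:dual}
For $\ell\in\R^n_{\ge0}$,
\[
 F(\ell)=\inf_{\lambda\in\R^n_{>0}}h_\Omega(\lambda)
 \sum_i\frac{\ell_i^2}{4\pi\lambda_i}.
\]
\end{lemma}

\begin{proof}
Cauchy--Schwarz bounds $F$ by the right side. Suppose that all $\ell_i>0$. The
maximizer $\xi$ in the definition of $F$ has positive entries, because the
square root has infinite slope at zero. The vector
$\lambda_i=\ell_i/\sqrt{\xi_i}$ is twice the gradient at $\xi$ of the function
being maximized. As $\Omega$ is convex,
$h_\Omega(\lambda)=\langle\lambda,\xi\rangle$, and this $\lambda$ gives
equality. The general case follows because $F$ is continuous and the right
side is nondecreasing in $\ell$.
\end{proof}

\begin{proposition}\label{prop:clarke}
For $P=P_L(\Omega)$ there are equivariant maps $K_P\to\Lambda^{<L}$ and
$\Lambda^{<L}\to K_P$.
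\end{proposition}

\begin{proof}
Given $v\in P$, choose $\lambda$ with all $\lambda_i>v_i$ and
$h_\Omega(\lambda)<L$. For $x\in V_v\cap\Lambda$, Lemma~\ref{lem:dual} gives
\[
 \Psi(x)\le h_\Omega(\lambda)\sum_{i,m}\frac{\pi m^2|x_{i,m}|^2}{\lambda_i}
 \le h_\Omega(\lambda)\cA(x)<L.
\]
So $x\mapsto x/\sqrt{\cA(x)}$ defines the first map.

If $F(\ell)<L$, then by Lemma~\ref{lem:dual} and rescaling there is
$\lambda\in\R^n_{>0}$ with
\begin{equation}\label{eq:lambda}
 h_\Omega(\lambda)<L,\qquad \sum_i\frac{\ell_i^2}{4\pi\lambda_i}<1.
\end{equation}
These conditions are convex in $\lambda$ and open in $\ell$. A partition of
unity therefore gives a continuous solution $\lambda(\ell)$ on $\{F<L\}$.

For $x\in\Lambda^{<L}$, let $\ell_i$ be the length of $x_i$. Jensen's
inequality gives $F(\ell)\le\Psi(x)<L$. Put $\lambda=\lambda(\ell)$ and
$y=(\rho x_1,\dots,\rho x_n)$. Since $y_i$ has constant speed $\ell_i$,
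condition \eqref{eq:lambda} reads
\[
 \sum_{i,m}\frac{\pi m^2|y_{i,m}|^2}{\lambda_i}<1=\sum_{i,m}\pi m|y_{i,m}|^2 .
\]
Hence $y_{i,m}\ne0$ for some $(i,m)$ with $0<m<\lambda_i$. The vector with
components $(\lambda_i-m)_+\,y_{i,m}$, $m\ge1$, is thus a nonzero element of
$V_{\lfloor\lambda\rfloor}$, and $\lfloor\lambda\rfloor\in P$. It depends
continuously and equivariantly on $x$. Normalizing it gives the second map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Propositions~\ref{prop:image} and~\ref{prop:clarke}, $\beta_{k-1}$ lies in
the image at level $L$ exactly when $L>c_k^\Q(X_\Omega)$ or $M_L(\Omega)=0$ in
$R$. Apply \eqref{eq:clarke}. For \eqref{eq:formula}, note that a prime power
divides a least common multiple exactly when it divides one of its terms.
\end{proof}

\subsection{The pattern for all primes}

\begin{proof}[Proof of Corollary~\ref{cor:primes}]
By \cite[Proposition~3.2]{D}, $T_{\Z/p^e}=p\,c_e^\Q$ for $e\le p$, and
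$T_{\Z/p^{p+1}}=\min\{p\,c_{p+1}^\Q,p^2c_1^\Q\}$. Theorem~\ref{thm:formula}
then shows that exponents $e\le p+1$ give nothing new.

Let $p$ be odd. The support function of $\Omega_p$ is
\[
 h(r,s)=\max\Bigl\{r+\frac s{p+2},\ \frac{(N_p+1)s}{p+2}\Bigr\}.
\]
As observed in \cite{D}, $h(1,0)=1$ and $h(p-1,2)<p$. Hence
$c^\Q_j(X_p)\le pq+t=c^\Q_j(E(1,p))$ for $j=(p+1)q+t$ with $0\le t\le p$.

Put $L=p^2+p/(p+2)$. If $h(r,s)<L$, then $s<2p+4p/(p^2+2p-1)<2p+1$, so $(r,s)$
lies below $(p^2,p-1)$ or below $(p^2-1,2p)$. Both corners have coordinate sum
less than $k$ and factorial valuation $p+1$. The point $(p^2,p)$ has $h=L$ and
valuation $p+2$. So \eqref{eq:formula} gives the value $L$ for $X_p$. For
$E(1,p)$ the same point has support value $p^2$. Every point of smaller value
lies below $(p^2-1,p-1)$, so the capacity is $p^2$.

For $p=2$, take $X=\{\mu_1\le1,\ |\mu|\le2\}\subset\C^3$ and
$Y=E(1,2)\times E(4)$. The support function of $X$ is
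$h(v)=\max\{v_1+b,2b\}$, where $b=\max\{v_2,v_3\}$. From $h(1,0,0)=1$ and
$h(1,1,1)=2$ we get $c^\Q_{3q+t}(X)\le2q+t=c^\Q_{3q+t}(Y)$ for $0\le t\le2$.
Points with $h<6$ lie below $(3,2,2)$, $(4,1,1)$ or $(5,0,0)$, each of which
has factorial valuation $3$. Since $16\mid4!\,2!$, the point $(4,2,0)$ gives
$c_8^{\Z/16}(X)=6>4\ge c_8^{\Z/16}(Y)$.
\end{proof}

\subsection{The size of torsion obstructions}

\begin{proof}[Proof of Theorem~\ref{thm:gain}]
Write $h_X,h_Y$ for the support functions, and let $v$ realize the minimum
\eqref{eq:formula} for $Y$. If $|v|\ge k$, the rational inequality suffices.
Otherwise $p^e\mid v!$. For each $s\ge1$ the rational inequalities give
$y_s\in\N^n$ with
\[
 |y_s|=\sum_i\lfloor v_i/p^s\rfloor,\qquad h_X(y_s)\le p^{-s}h_Y(v).
\]
Put $y=p\sum_sy_s$. Legendre's formula gives
$\nu_p(y!)\ge\sum_s|y_s|=\nu_p(v!)$, and subadditivity gives
$h_X(y)\le\frac p{p-1}h_Y(v)$. This proves the inequality.

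For optimality, fix $J$ and put $C=2p^{J+1}$. Choose positive integers
$m_J,\dots,m_0$ in turn so that the numbers $n_s=\sum_{j\ge s}m_jp^{j-s}$
satisfy $n_s>C\sum_{t>s}n_t$. Let $X$ be the product, over $0\le s\le J$, of
balls of capacity $p^{-s}$ in $\C^{n_s}$. Then $h_X(v)=\sum_sp^{-s}b_s$, where
$b_s$ is the largest entry of $v$ in the $s$th block. Let $E$ be the ellipsoid
with $m_j$ parameters equal to $p^{-j}$, for $0\le j\le J$. Let $Y$ be the
product of $E$ with enough disks of area one to match the dimension of $X$.

If $v$ is a lattice point for $E$, write $h_E(v)=\sum_{s\le J}a_sp^{-s}$ with
$a_s\in\N$ and $a_s<p$ for $s\ge1$. Then
$|v|\le\sum_jm_j\lfloor p^jh_E(v)\rfloor=\sum_sa_sn_s$. The point with all
entries $a_s$ in the $s$th block has this coordinate sum, and its value under
$h_X$ is $h_E(v)$. Entries on the disk factors can be added to the block $s=0$
at no greater cost. So $c_j^\Q(X)\le c_j^\Q(Y)$ for all $j$.

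Put $e=\sum_sn_s$. The point with entry $p^{j+1}$ at each parameter $p^{-j}$
of $E$ has factorial valuation $e$ and support value $p$. Hence
$c_k^{\Z/p^e}(Y)\le p$ for all $k$.

We claim that $\nu_p(v!)\ge e$ implies $h_X(v)\ge p\sum_{s\le J}p^{-s}$.
Suppose that $v$ is a counterexample. Then $h_X(v)<2p$, so all $b_s<C$. Not
all $b_s$ are at least $p$, so there is a first $s$ with $\nu_p(b_s!)\ne1$. If
this valuation is zero, then
\[
 \nu_p(v!)\le\sum_{t<s}n_t+C\sum_{t>s}n_t<e.
\]
Otherwise $b_s\ge2p$, and
$h_X(v)\ge p\sum_{t<s}p^{-t}+2p^{1-s}\ge p\sum_{t\le J}p^{-t}$. Both cases are
contradictory, which proves the claim. For large $k$, the ratio of the two
capacities is therefore at least $\sum_{s\le J}p^{-s}$. Let $J\to\infty$.
\end{proof}

\section{From embeddings to equivariant maps}\label{sec:maps}

Monotonicity of capacities does not record the degree information used in
Proposition~\ref{prop:BU}. We therefore construct the required map directly.
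We work with the Hamiltonian action functional, as Ekeland and Hofer do in
\cite{EH}, restricted to finitely many Fourier modes.

\begin{proposition}\label{prop:map}
Let $X_\Omega\subset\C^n$ be a convex toric domain such that $\widehat\Omega$
has smooth boundary. Let $\varphi$ be a compactly supported Hamiltonian
diffeomorphism of $\C^n$, let $w\in\N^n$, and let
$L>\max_{X_\Omega}\langle w,\mu\circ\varphi\rangle$. Then there are a unitary
representation $U$ and a based equivariant map
\[
 f\colon S^U\wedge S^{V_w}\longrightarrow S^U\wedge\cT_{P_L(\Omega)}
\]
of degree one on the fixed spheres.
\end{proposition}

\subsection{A family of action functionals}

Let $j$ be the gauge function of $\widehat\Omega$. It is convex, smooth away
from the origin, and even in each variable. On $\R^n_{\ge0}\setminus\{0\}$ we
thus have $\partial_ij\ge0$, with equality where the $i$th coordinate
vanishes, and $h_\Omega(\nabla j)=1$.

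Fix a smooth convex function $\chi$ which vanishes on $(-\infty,1]$, is
positive on $(1,\infty)$, and equals $r-3/2$ for $r\ge2$. For $\sigma>0$ put
$g=\sigma\,\chi\circ j$. This function is smooth and convex, and vanishes on
$\Omega$. Hence, for $\xi\in\R^n_{\ge0}$ and $\lambda=\nabla g(\xi)$,
\begin{equation}\label{eq:legendre}
 \langle\lambda,\xi\rangle-g(\xi)
 =\max_{\xi'}\bigl(\langle\lambda,\xi'\rangle-g(\xi')\bigr)
 \ge h_\Omega(\lambda)\ge0.
\end{equation}

Choose $\varepsilon>0$ and $L_0<L$ so that
$G=\sum_i(w_i+\varepsilon)\mu_i-L_0$ is negative on $\varphi(X_\Omega)$. On
the closed set $\{G\ge0\}$, the function $\chi\circ j\circ\mu\circ\varphi^{-1}$
is positive and grows quadratically. We can therefore choose $\sigma$ outside
the discrete set $h_\Omega(\N^n)$, and so large that
\begin{equation}\label{eq:dominate}
 g\circ\mu\circ\varphi^{-1}\ge G\quad\text{on }\C^n.
\end{equation}

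Let $\varphi_s$, $0\le s\le1$, be a compactly supported Hamiltonian isotopy
from $\varphi$ to the identity. For a loop $x$, put
$\bar\mu(x)=\int_\T\mu(x)\,dt$, so that
$\bar\mu_i(x)=\pi\sum_m|x_{i,m}|^2$. Define $\Phi_s=\cA-\Gamma_s$, where
\[
 \Gamma_s(x)=
 \begin{cases}
 \displaystyle\int_\T g(\mu(\varphi_s^{-1}x))\,dt,&0\le s\le1,\\[2ex]
 \displaystyle(2-s)\int_\T g(\mu(x))\,dt+(s-1)\,g(\bar\mu(x)),&1\le s\le2.
 \end{cases}
\]
The second half of this family moves the integral inside $g$. An interpolation
of this kind, for one radial variable, appears in work of Frauenfelder
\cite{Fr}.

Let $\Phi_s^\infty$ be the $2$-homogeneous functional obtained by replacing
$g$ with $\sigma j$ and $\varphi_s$ with the identity. Norms and gradients
below refer to $L^2$. The gradient $\nabla\Gamma_s$ is continuous and has
linear growth. The difference $\nabla\Phi_s-\nabla\Phi_s^\infty$ is uniformly
bounded, and $|\partial_s\Phi_s(x)|\le C(1+\|x\|^2)$.

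\begin{lemma}\label{lem:critical}
The critical values of $\Phi_s$ form a finite subset of $[0,\infty)$ which
does not depend on $s$. The only critical point of $\Phi_s^\infty$ is zero.
\end{lemma}

\begin{proof}
For $s\le1$ we have $\Phi_s(x)=\Phi_1(\varphi_s^{-1}x)$, so we may assume that
$s\ge1$. A critical point satisfies
$\dot x_i=2\pi\sqrt{-1}\,\lambda_i(t)\,x_i$ with $\lambda_i$ real. Thus
$\mu(x)$ is a constant $\xi$, and the equation reduces to
$\lambda=\nabla g(\xi)$, whatever the value of $s$.

Periodicity gives $\lambda_i\in\N$ where $\xi_i>0$, and $\lambda_i=0$
elsewhere. Since $\nabla g$ is bounded, only finitely many $\lambda$ occur.
The critical value is $\langle\lambda,\xi\rangle-g(\xi)$, which by
\eqref{eq:legendre} is nonnegative and depends only on $\lambda$.

In the same way, a nonzero critical point of $\Phi_s^\infty$ gives
$\sigma\nabla j(\xi)=\lambda\in\N^n$. Then $\sigma=h_\Omega(\lambda)$, which
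we excluded.
\end{proof}

Fix $L_1\in(L_0,L)$ which is not a critical value. Let $\cE_J$ be the space of
loops with Fourier modes $|m|\le J$.

\begin{lemma}\label{lem:deform}
For large $J$ there is an equivariant diffeomorphism $\psi$ of $\cE_J$,
equivariantly isotopic to the identity, which carries $\{\Phi_0\le b\}$ onto
$\{\Phi_2\le b\}$ for $b=-1$ and for $b=L_1$.
\end{lemma}

\begin{proof}
Suppose that $J\to\infty$ and $s_J\to s$ along a sequence, and that $x_J$ is a
critical point of $\Phi_{s_J}|_{\cE_J}$. Then $-\sqrt{-1}\,\dot x_J$ is the
projection of $\nabla\Gamma_{s_J}(x_J)$ to $\cE_J$, so
$\|\dot x_J\|\le C(1+\|x_J\|)$. If $\|x_J\|$ is bounded, a subsequence
converges uniformly and weakly in $H^1$ to a critical point of $\Phi_s$, and
the critical values converge. If it is unbounded, a subsequence of
$x_J/\|x_J\|$ converges to a critical point of $\Phi_s^\infty$ of norm one.
The same argument applies to critical points of $\Phi^\infty_{s_J}|_{\cE_J}$
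of norm one.

By Lemma~\ref{lem:critical}, for large $J$ and all $s$, the restriction of
$\Phi_s^\infty$ to $\cE_J$ has no nonzero critical point, and $-1$ and $L_1$
are regular values of the restriction of $\Phi_s$. Fix such a $J$ and work in
$\cE_J$. Homogeneity and compactness give $\|\nabla\Phi_s(x)\|\ge c\|x\|-C$
with $c>0$. In particular, the set of critical pairs $(s,x)$ is compact. So
there are a compact neighborhood $I$ of $\{-1,L_1\}$ and $c'>0$ such that
$\|\nabla\Phi_s(x)\|\ge c'(1+\|x\|)$ whenever $\Phi_s(x)\in I$.

Let $\eta$ be a cutoff function supported in $I$ and equal to one near $-1$
and $L_1$. The invariant vector field
\[
 -\eta(\Phi_s)\,\partial_s\Phi_s\,\frac{\nabla\Phi_s}{\|\nabla\Phi_s\|^2}
\]
is smooth on each of the intervals $0\le s\le1$ and $1\le s\le2$, and has
linear growth. Its flow therefore exists up to time $2$. Along the flow,
$\frac d{ds}\Phi_s=(1-\eta(\Phi_s))\,\partial_s\Phi_s$, so the two levels and
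their sublevels are preserved. Let $\psi$ be the time-$2$ map.
\end{proof}

\subsection{The map to the union of spheres}

\begin{proof}[Proof of Proposition~\ref{prop:map}]
Take $J$ as in Lemma~\ref{lem:deform}, and larger than all entries of $w$ and
of the elements of $P_L(\Omega)$. Let $U\subset\cE_J$ be spanned by the modes
with $m\le0$. For $x\in U\oplus V_w$, inequality \eqref{eq:dominate} gives
\begin{equation}\label{eq:cycle}
 \Phi_0(x)\le L_0+\pi\sum_{i,m}(m-w_i-\varepsilon)|x_{i,m}|^2
 \le L_0-\pi\varepsilon\|x\|^2 .
\end{equation}

For $x\in\cE_J$, put $\lambda=\nabla g(\bar\mu(x))$ and
\[
 Q(x)=\cA(x)-\langle\lambda,\bar\mu(x)\rangle
 =\pi\sum_{i,m}(m-\lambda_i)|x_{i,m}|^2 .
\]
By \eqref{eq:legendre},
\begin{equation}\label{eq:Q}
 Q(x)+h_\Omega(\lambda)\le\Phi_2(x).
\end{equation}
Let $\Pi(x)$ have components $x_{i,m}$ for $m\le0$, and
$(\lambda_i-m)_+\,x_{i,m}$ for $m\ge1$. If $Q(x)<0$, then $x_{i,m}\ne0$ for
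some $m<\lambda_i$, so $\Pi(x)\ne0$. With $\delta=\min\{1,L-L_1\}$, the
formula
\[
 \Theta(x)=
 \begin{cases}
 \Pi(x)/(Q(x)+\delta),&Q(x)>-\delta,\\
 \infty,&Q(x)\le-\delta
 \end{cases}
\]
therefore defines a continuous equivariant map $\cE_J\to S^{\cE_J}$.

If $\Phi_2(x)\le-1$, then $\Theta(x)=\infty$ by \eqref{eq:Q}. If
$\Phi_2(x)\le L_1$ and $\Theta(x)\ne\infty$, then \eqref{eq:Q} gives
$h_\Omega(\lambda)<L_1+\delta\le L$. In that case $\Theta(x)$ lies in
$U\oplus V_{\lfloor\lambda\rfloor}$, with
$\lfloor\lambda\rfloor\in P_L(\Omega)$.

By \eqref{eq:cycle} and Lemma~\ref{lem:deform}, $\Theta\circ\psi$ thus maps
$U\oplus V_w$ into $S^U\wedge\cT_{P_L(\Omega)}$, and equals $\infty$ outside a
compact set. It extends to the required map $f$.

The fixed points of the action are the constant loops. On them $\Pi(x)=x$, and
$Q=0$ near the origin. The map $\psi$ restricts to an orientation-preserving
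diffeomorphism of the space of constant loops. So on the fixed sphere, $0$ has
a single preimage under $f$, of local degree one.
\end{proof}

\subsection{Stabilization}

\begin{proof}[Proof of Theorem~\ref{thm:divisibility}]
Fix an embedding with $N$ stabilizing factors, and fix $L>h_{\Omega'}(w)$ and
$0<r<1$. Choose a convex toric domain
$X_{\Omega_1}\subset\interior(X_\Omega)\times\C^N$ such that
$\widehat\Omega_1$ has smooth boundary and
$\Omega_1\supset r\Omega\times[0,L]^N$.

By the extension after restriction principle \cite[Appendix~A]{Sch}, a
symplectic embedding of a bounded convex open set into Euclidean space of the
same dimension agrees, on any compact subset, with a compactly supported
Hamiltonian diffeomorphism. So our embedding agrees on $X_{\Omega_1}$ with
such a diffeomorphism $\varphi$, and
$\langle(w,0),\mu\circ\varphi\rangle<L$ there.

Propositions~\ref{prop:map} and~\ref{prop:BU} give $(v,v')\in P_L(\Omega_1)$
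with $|v|+|v'|\ge|w|$ and $\nu_p(v!\,v'!)\ge\nu_p(w!)$. Since
\[
 r\,h_\Omega(v)+L|v'|\le h_{\Omega_1}(v,v')<L,
\]
we have $v'=0$ and $h_\Omega(v)<L/r$. Now let $L\downarrow h_{\Omega'}(w)$ and
$r\uparrow1$. Only finitely many $v$ can occur, so one of them satisfies all
three inequalities.
\end{proof}

\section{Rigidity of inclusions}\label{sec:rigidity}

For a large prime $p$, the valuation $\nu_p(v!)$ detects the entries of $v$ of
size at least $p$, while $|v|$ detects all entries. Rescaling by $p$ turns
Theorem~\ref{thm:divisibility} into a statement about real vectors.

\subsection{Large primes}

\begin{lemma}\label{lem:limit}
Let $w=(1,\dots,1,t,\dots,t)\in\R^n$ have $r\ge1$ entries equal to $1$,
followed by entries $t\in(0,1]$. Suppose that a convex toric domain $X_\Omega$
embeds stably into $\{\langle w,\mu\rangle\le1\}$. Then there is
$\lambda\in\R^n_{\ge0}$ with $h_\Omega(\lambda)\le1$ and $|\lambda|\ge|w|$,
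whose $r$ largest entries have sum at least $r$.
\end{lemma}

\begin{proof}
The support function of the target takes the value $p$ at
$\lfloor pw\rfloor$. Theorem~\ref{thm:divisibility} gives $v$ with
\[
 h_\Omega(v)\le p,\qquad |v|\ge p|w|-n,\qquad \nu_p(v!)\ge r.
\]
The first inequality bounds $v/p$ independently of $p$. So for large $p$ all
$v_i<p^2$, and $\sum_i\lfloor v_i/p\rfloor=\nu_p(v!)\ge r$. Either at least
$r$ entries of $v$ are $\ge p$, or every such entry is among the $r$ largest.
In both cases the $r$ largest entries have sum at least $rp$. Let $\lambda$ be
a limit point of $v/p$ as $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Write $X=X_\Omega$. We start with (b). After rescaling and permuting
coordinates, $Y=\{\langle w,\mu\rangle\le1\}$ with $w$ as in
Lemma~\ref{lem:limit}. By symmetry, the maximum of $\langle w,\cdot\rangle$ on
$\Omega$ is attained at a point with nonincreasing entries. Average this point
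over the permutations of the first $r$ and of the last $n-r$ coordinates. This
gives a maximizer $\xi=(\alpha,\dots,\alpha,\beta,\dots,\beta)$ with
$\alpha\ge\beta\ge0$, where we put $\beta=0$ if $r=n$. Again by symmetry, we
may take the vector $\lambda$ of Lemma~\ref{lem:limit} nonincreasing. Then
\[
 1\ge\langle\lambda,\xi\rangle
 =(\alpha-\beta)\sum_{i\le r}\lambda_i+\beta|\lambda|
 \ge(\alpha-\beta)r+\beta|w|=h_\Omega(w).
\]
This says that $X\subset Y$.

For (a), note that $Y$ is the intersection of the ellipsoids $E(a_1,a_2)$
containing it. By (b), each of them contains $X$.

For (c), let $\Sigma$ be the segment
$\{\lambda\in\R^2_{\ge0}\mid|\lambda|=a+1\}$, and let
$I=\{\lambda\in\Sigma\mid h_\Omega(\lambda)\le a\}$. By convexity $I$ is an
interval. Apply Lemma~\ref{lem:limit} with $w=(1,1/a)$ and $r=1$, multiply by
$a$, and decrease entries if necessary. This shows that $I$ contains a point
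with an entry at least $a$. Exchanging the coordinates of $X$ if needed, we
may assume that this point lies between $(a,1)$ and $(a+1,0)$.

Theorem~\ref{thm:divisibility} with $w=(a,1)$ shows that $I$ also contains a
lattice point. Being an interval, $I$ must then contain $(a,1)$ or $(a+1,0)$.
The second is impossible, because $h_\Omega(a+1,0)\ge(a+1)c_1^\Q(X)>a$. So
$h_\Omega(a,1)\le a$, which says that $X\subset E(1,a)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(i) Since $N_p\ge p+2$, the region $\Omega_p$ contains both $\xi=(1,1/(p+2))$
and its reflection in the diagonal. The intersection of $\Omega_p$ with its
own reflection is thus the moment region of a symmetric convex toric domain,
and contains $\xi$. Theorem~\ref{thm:rigidity}(a), applied to this subdomain,
gives $\kappa\ge1+1/(a(p+2))$. For $a\ge N_p/(p+2)$, the point $\xi$ maximizes
$x+y/a$ on $\Omega_p$, so the inclusion attains this bound.

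(ii) The domain $X$ is symmetric, and the point $(1,1/3)$ of its moment region
shows that $X\not\subset E(1,8)$. By Theorem~\ref{thm:rigidity}(a) there is no
stable embedding.

The lattice points of support value at most $L$ for $E(1,8)$ are those below
$w=(\lfloor L\rfloor,\lfloor L/8\rfloor)$. The points
$y=(\lfloor L\rfloor,0)$ and $v=(\lfloor3L/4\rfloor,\lfloor3L/4\rfloor)$ have
support value at most $L$ for $X$. The function
\[
 d(\ell)=2\lfloor3\ell/4\rfloor-\lfloor\ell\rfloor-\lfloor\ell/8\rfloor
 \qquad(\ell\ge0)
\]
equals $-1$ on $[1,4/3)$, is nonnegative elsewhere, and is positive for
$\ell\ge8$. If $L<8$ then $y=w$, and otherwise $|v|-|w|=d(L)>0$. This gives
the rational inequalities.

If $L<8p$, then $\nu_p(y!)=\nu_p(w!)$. Otherwise
$\nu_p(v!)-\nu_p(w!)=\sum_{s\ge1}d(L/p^s)\ge0$, because the first term is
positive and at most one term equals $-1$. So at every level, the number $M_L$
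for $E(1,8)$ divides the one for $X$. Theorem~\ref{thm:formula} gives the
inequalities for all $R$.
\end{proof}

\subsection{Inclusions which are not optimal}

Both counterexamples come from a perturbation near the torus along which the
domain touches the ellipsoid.

\begin{lemma}\label{lem:perturb}
Let $X_\Omega\subset\C^n$ be a convex toric domain, $w\in\R^n_{>0}$ and
$H=\langle w,\mu\rangle$. Suppose that $\langle w,\cdot\rangle$ has a unique
maximizer $\xi$ on $\Omega$, that $\xi_l=0$, and that
$H+A\mu_l\le h_\Omega(w)$ on $X_\Omega$. Suppose also that some $k\in\Z^n$,
supported where $\xi_i>0$, satisfies
\[
 0<B<A,\qquad\text{where }B=\langle k,w\rangle-w_l .
\]
Then there is a Hamiltonian diffeomorphism $\varphi$ with
$H\circ\varphi<h_\Omega(w)$ on $X_\Omega$.
\end{lemma}

\begin{proof}
For the indices $i$ with $\xi_i>0$, let $\theta_i=\arg z_i$. Near the torus
$\mu^{-1}(\xi)$, the functions
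\[
 I_i=\mu_i+k_i\mu_l,\qquad\theta_i,\qquad
 \zeta=z_l\,e^{-\sqrt{-1}\,\sum k_i\theta_i},
\]
together with the remaining $z_i$, are symplectic coordinates. Here the
$(I_i,\theta_i)$ are action--angle pairs and $\pi|\zeta|^2=\mu_l$. In these
coordinates $H=H_0-B\pi|\zeta|^2$, with $H_0$ independent of $\zeta$.

Cut off the Hamiltonian which generates $\zeta\mapsto\zeta+t$, and let
$\varphi_t$ be the resulting flow. For small $t>0$, it is this translation on
a fixed neighborhood of the torus. At points of $X_\Omega$ in that
neighborhood,
\[
 H\circ\varphi_t\le h_\Omega(w)
 -\pi\bigl(A|\zeta|^2+2Bt\operatorname{Re}\zeta+Bt^2\bigr)
 \le h_\Omega(w)-\pi B\Bigl(1-\frac BA\Bigr)t^2 .
\]
On the rest of $X_\Omega$, the function $H$ is bounded away from its maximum,
so the strict inequality holds there too for small $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) Let $\Omega=\{\xi\in[0,1]^n\mid|\xi|\le2\}$ and $w=(6,4,1,\dots,1)$. On
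$X_\Omega$,
\[
 H=2\mu_1+4|\mu|-3\sum_{i\ge3}\mu_i\le10-3\mu_3 ,
\]
and the value $10$ is attained only over $(1,1,0,\dots,0)$. Apply
Lemma~\ref{lem:perturb} with $l=3$, $A=3$ and $k=(1,-1,0,\dots,0)$, so that
$B=1$. It embeds $X_\Omega$ into the ellipsoid $\{H\le10-\varepsilon\}$ for
some $\varepsilon>0$, and this ellipsoid does not contain $X_\Omega$.

(ii) Put $q=\lfloor a\rfloor+1$ and choose $x>q$ with $a/x>c$. Apply
Lemma~\ref{lem:perturb} to $E(1,x)$ with $w=(1,1/a)$, $\xi=(0,x)$, $l=1$,
$A=x/a-1$ and $k=(0,q)$, so that $B=q/a-1$. It embeds $E(1,x)$ into
$E(\kappa,a\kappa)$ for some $\kappa<x/a$. The ellipsoid
$E(1/\kappa,x/\kappa)$ then embeds into $E(1,a)$. Its first capacity is
$1/\kappa>c$, and its second parameter exceeds $a$.
\end{proof}

\end{document}
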